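# A one-formula Lipschitz retraction between finite subset spaces of a normed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of a normed space $X$ with at most $n$ points. Akofor proved that there is a retraction $X(n)\to X(n-1)$ that is Hölder continuous on bounded sets, and Kovalev recently proved that there is a Lipschitz one. We give a half-page proof of the Lipschitz statement. The retraction replaces each point by an explicit weighted average, and the proof uses only the triangle inequality and one algebraic identity. A second short argument gives the Lipschitz constant $2n-1$, which is optimal up to an asymptotic factor of $2$.

## 1. Introduction

Let $X$ be a real normed space, of any dimension and not necessarily complete. Complex spaces are regarded as real ones. Let $X(n)$ be the set of nonempty subsets of $X$ with at most $n$ points, with the Hausdorff metric

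$$
d_H(A,B)=\max\Big\{\max_{a\in A}\operatorname{dist}(a,B),\ \max_{b\in B}\operatorname{dist}(b,A)\Big\}.
$$

For $k<n$, a *retraction* $X(n)\to X(k)$ is a map that fixes every element of $X(k)$. The main theorem of [1] is the following.

**Theorem A** (Akofor [1, Theorem 5.7]). *For every normed space $X$ and every $n\ge2$, there is a retraction $r\colon X(n)\to X(n-1)$ that is Hölder continuous on bounded subsets of $X(n)$.*

Akofor's proof gives the explicit estimate

$$
d_H(r(A),r(B))\le n(2n-1)\,\operatorname{diam}(A\cup B)^{1-\frac1{2n-1}}\,d_H(A,B)^{\frac1{2n-1}}. \tag{1}
$$

By separate arguments, he also constructs a $731$-Lipschitz retraction $X(3)\to X(2)$ and Lipschitz retractions of $X(n)$ onto $X(1)$ and $X(2)$ [1, Theorems 3.18 and 4.11].

### Best previously known results

Lipschitz retractions $X(n)\to X(n-1)$ were constructed for Hilbert spaces by Kovalev [5], with constant $\max(n^{3/2},2n-1)$, and for Hadamard spaces by Bačák and Kovalev [3]. Akofor and Kovalev [2] proved that in every nonzero normed space the constant must be at least $n-3$.

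In 2026, Kovalev [6] proved that Lipschitz retractions $X(n)\to X(k)$ exist for all normed spaces and all $1\le k<n$. One version of that preprint gives the constant $2+8n(n-1)$ in general, $1+48n\log(n+1)$ for $k=n-1$, and $2n-1$ for the special spaces $\ell^\infty(\Gamma)$. Another version gives $6n-8$ for all $X$ and $k$. This is the best general bound known to us.

### What is new

Our main contribution is a short proof of the following theorem, by the explicit formula (2) below.

**Theorem 1.** *For every normed space $X$ and every $n\ge2$, there is a retraction $r\colon X(n)\to X(n-1)$ with Lipschitz constant at most $4(n-1)^2+1$ such that $r(A)\subset\operatorname{conv}A$ for all $A$.*

Section 2 contains the whole proof and relies on no cited result. Section 3 deduces Theorem A, the estimate (1), and the other retraction theorems of [1].

Section 4 is not needed for any of this. It uses a different average to improve the constant $6n-8$ when $k=n-1$.

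**Theorem 2.** *Theorem 1 holds with the constant $2n-1$.*

The existence of Lipschitz retractions is Kovalev's result. What is new is the two constructions, their proofs, and the constant $2n-1$ for arbitrary normed spaces. We reach $X(k)$ for $k<n-1$ only by composition, and we do not recover Kovalev's linear bound in that range.

### Comparison with earlier proofs

Akofor moves the points by a system of differential equations until two of them collide. His proof needs semi-inner products, a monotonicity property of the radial projection, bounds on the collision time, and a singular Gronwall estimate.

Kovalev gives two constructions for general normed spaces.

- The first solves a Dirichlet problem on the single-linkage tree of the set. It needs slope bounds from the maximum principle, a comparison formula for two harmonic interpolants, and a deformation argument that follows the changes in the shape of the tree.
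- The second embeds $X$ in $\ell^\infty(\Gamma)$ and solves a convex minimization problem in each coordinate. It proves collision and stability properties of the minimizers, and then returns to $X$ by an exponentially weighted average, which needs its own Lipschitz estimate.

This description refers to the first-mentioned version of [6]. For the bound $6n-8$, only the statement was available to us.

In Section 2 there is no equation or minimization problem to solve, and no tree, deformation or embedding. The values of the retraction at two sets are compared directly.

### Borrowed ideas

The numbers $u_{ij}$ below are a truncation of the classical single-linkage, or bottleneck, distance, whose stability is well known [4]. That distance is applied to the present problem in [6], and so are weighted averages of the input points. Inverse-distance weighting goes back to Shepard [8]. The split into two cases according to the minimum separation comes from [5] and is also used in [1, 6]. Averaging over partitions at a random scale, as in Section 4, is familiar from Lipschitz extension theory [7].

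## 2. Proof of Theorem 1

If $|A|<n$, put $\delta(A)=0$ and $r(A)=A$.

Now let $A=\{a_1,\dots,a_n\}$ have $n$ points, and put $\delta(A)=\min_{i\ne j}\|a_i-a_j\|>0$. A *$t$-chain* in $A$ is a finite sequence of points of $A$ in which consecutive points are at distance at most $t$. Let

$$
u_{ij}=\min\{t\ge\delta(A):\ a_i\text{ and }a_j\text{ are joined by a $t$-chain in }A\}.
$$

In particular, $u_{ii}=\delta(A)$. Define

$$
r(A)=\{p_1,\dots,p_n\},\qquad p_i=\frac{\sum_{j=1}^n a_j/u_{ij}}{\sum_{j=1}^n 1/u_{ij}}. \tag{2}
$$

The set $r(A)$ lies in $\operatorname{conv}A$ and does not depend on the enumeration of $A$.

**Step 1: a closest pair merges.** Suppose $\|a_i-a_k\|=\delta(A)$. For $t\ge\delta(A)$, a $t$-chain starting at either of these points can be extended to start at the other. Hence $u_{ij}=u_{kj}$ for all $j$, and so $p_i=p_k$. Thus $r$ is a retraction onto $X(n-1)$.

**Step 2: points move little.** A chain without repeated points has at most $n-1$ steps, so $\|a_j-a_i\|\le(n-1)u_{ij}$. The denominator in (2) is at least $1/u_{ii}=1/\delta(A)$. Therefore

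$$
\|p_i-a_i\|\le\delta(A)\sum_{j\ne i}\frac{\|a_j-a_i\|}{u_{ij}}\le(n-1)^2\delta(A). \tag{3}
$$

Since $\delta(A)\le u_{ij}$, it follows that

$$
\|a_j-p_i\|\le(n-1)u_{ij}+(n-1)^2\delta(A)\le2(n-1)^2u_{ij}. \tag{4}
$$

**Step 3: the Lipschitz bound.** Let $A,B\in X(n)$ with $\delta(A)\ge\delta(B)$. Put $\varepsilon=d_H(A,B)$ and $L=4(n-1)^2+1$.

*Case 1: $\delta(A)\le2\varepsilon$.* The map $r$ moves each of $A$ and $B$ by at most $2(n-1)^2\varepsilon$. This follows from (3) for a set with $n$ points, and smaller sets do not move. Hence $d_H(r(A),r(B))\le L\varepsilon$.

*Case 2: $\delta(A)>2\varepsilon$.* Choose $b_j\in B$ with $\|a_j-b_j\|\le\varepsilon$. These $n$ points are distinct, so $B=\{b_1,\dots,b_n\}$. Define $v_{ij}$ and $q_i$ for $B$ as $u_{ij}$ and $p_i$ were defined for $A$.

Corresponding distances in $A$ and $B$ differ by at most $2\varepsilon$. So $|\delta(A)-\delta(B)|\le2\varepsilon$, and a $t$-chain in either set corresponds to a $(t+2\varepsilon)$-chain in the other. Hence $|u_{ij}-v_{ij}|\le2\varepsilon$.

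By (2), $\sum_j(a_j-p_i)/u_{ij}=0$. Therefore

$$
\begin{aligned}
(q_i-p_i)\sum_j\frac1{v_{ij}}
&=\sum_j\frac{b_j-p_i}{v_{ij}}-\sum_j\frac{a_j-p_i}{u_{ij}}\\
&=\sum_j\frac1{v_{ij}}\left[(b_j-a_j)+(u_{ij}-v_{ij})\,\frac{a_j-p_i}{u_{ij}}\right].
\end{aligned}
$$

By (4), each bracket has norm at most $\varepsilon+2\varepsilon\cdot2(n-1)^2=L\varepsilon$. Thus $\|q_i-p_i\|\le L\varepsilon$ for every $i$, and $d_H(r(A),r(B))\le L\varepsilon$. $\qquad\blacksquare$

## 3. Akofor's retraction theorems

**Corollary 3.** *Let $X$ be a normed space and $n\ge2$.*

1. *The retraction (2) satisfies (1), even with $2$ in place of the factor $n(2n-1)$. In particular, Theorem A holds.*
2. *For every $1\le k<n$ there is a Lipschitz retraction $X(n)\to X(k)$ that commutes with translations and scalings.*
3. *There is a $17$-Lipschitz retraction $X(3)\to X(2)$.*

*Proof.* Both $r(A)$ and $r(B)$ lie in $\operatorname{conv}(A\cup B)$, so $d_H(r(A),r(B))\le\operatorname{diam}(A\cup B)$. Also $d_H(r(A),r(B))\le L\,d_H(A,B)$. With $\alpha=1/(2n-1)$, these two bounds give

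$$
d_H(r(A),r(B))\le L^{\alpha}\operatorname{diam}(A\cup B)^{1-\alpha}\,d_H(A,B)^{\alpha}.
$$

Since $L=(2n-2)^2+1\le2^{2n-1}$, we have $L^\alpha\le2$. This proves the first statement.

Formula (2) commutes with translations and scalings, so composing the retractions $X(n)\to X(n-1)\to\dots\to X(k)$ proves the second. The third is Theorem 1 with $n=3$. $\qquad\blacksquare$

## 4. The constant $2n-1$

To prove Theorem 2, we replace (2) by an average of centroids of clusters. Write $m(E)=|E|^{-1}\sum_{x\in E}x$ for the centroid of a nonempty finite set $E\subset X$.

**Lemma 4.** *Let $C\subset X$ be a finite set in which any two points are joined by a $t$-chain. For every nonempty $E\subset C$,*

$$
\|m(E)-m(C)\|\le\frac t2\,|C\setminus E|.
$$

*Proof.* Put $N=|C|$ and $k=|C\setminus E|$. We may assume $k\ge1$. Then

$$
m(E)-m(C)=\frac kN\big(m(E)-m(C\setminus E)\big).
$$

Let $\varphi$ be a linear functional of norm at most $1$, and let $z_1\le\dots\le z_N$ be its values on $C$, listed with multiplicity. No $t$-chain can cross a gap longer than $t$ between these values. So consecutive values differ by at most $t$, and $z_j-z_l\le(j-l)t$ for $l<j$. Averaging this inequality over all $l\le k<j$ gives

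$$
\varphi\big(m(E)-m(C\setminus E)\big)
\le\frac1{N-k}\sum_{j>k}z_j-\frac1k\sum_{l\le k}z_l
\le t\Big(\frac{N+k+1}2-\frac{k+1}2\Big)=\frac{tN}2.
$$

By the Hahn–Banach theorem, $\|m(E)-m(C\setminus E)\|\le tN/2$, and the lemma follows. $\qquad\blacksquare$

*Proof of Theorem 2.* Put $R(A)=A$ if $|A|<n$. If $A=\{a_1,\dots,a_n\}$ has $n$ points, let $C_i(A,t)$ be the set of points joined to $a_i$ by a $t$-chain in $A$. For $\lambda\ge0$, define

$$
P_i(A,\lambda)=\int_0^1 m\big(C_i(A,\lambda/s)\big)\,ds,
\qquad
R(A)=\{P_i(A,\delta(A)):1\le i\le n\}.
$$

The integrand is a step function with finitely many steps, so $P_i(A,\lambda)\in\operatorname{conv}A$. Also $P_i(A,0)=a_i$. The two points of a closest pair have the same cluster for every $t\ge\delta(A)$, so they have the same image. Thus $R$ is a retraction onto $X(n-1)$. We need two estimates.

**Changing the scale.** As $t$ increases from $0$, the cluster $C_i(A,t)$ grows at finitely many times $t_l>0$. Suppose it gains $k_l$ points at time $t_l$, so that $\sum_lk_l=n-1$. Its centroid then jumps by a vector $J_l$, and $\|J_l\|\le t_lk_l/2$ by Lemma 4. Since $\lambda/s\ge t_l$ exactly when $s\le\lambda/t_l$,

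$$
P_i(A,\lambda)=a_i+\sum_l\min(1,\lambda/t_l)\,J_l.
$$

Hence, for all $\lambda,\mu\ge0$,

$$
\|P_i(A,\lambda)-P_i(A,\mu)\|\le|\lambda-\mu|\sum_l\frac{\|J_l\|}{t_l}\le\frac{n-1}2\,|\lambda-\mu|. \tag{5}
$$

**Moving the points.** Let $B=\{b_1,\dots,b_n\}$ have $n$ points, with $\|a_j-b_j\|\le\varepsilon$ for all $j$. Let $I_t$ and $I'_t$ be the index sets of $C_i(A,t)$ and $C_i(B,t)$. Both contain $i$. The subsets of $A$ and $B$ indexed by $I_t\cap I'_t$ have centroids within $\varepsilon$ of each other. Applying Lemma 4 once in $A$ and once in $B$, we get

$$
\big\|m(C_i(A,t))-m(C_i(B,t))\big\|\le\varepsilon+\frac t2\,|I_t\,\triangle\, I'_t|.
$$

We have $I_t\subset I'_{t+2\varepsilon}$ and $I'_t\subset I_{t+2\varepsilon}$. So the times at which an index $j\ne i$ enters $I_t$ and $I'_t$ differ by at most $2\varepsilon$, and

$$
\int_0^\infty|I_t\,\triangle\, I'_t|\,dt\le2(n-1)\varepsilon.
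$$

For $\lambda>0$, the substitution $t=\lambda/s$ now gives

$$
\|P_i(A,\lambda)-P_i(B,\lambda)\|
\le\varepsilon+\int_\lambda^\infty\frac{\lambda}{2t}\,|I_t\,\triangle\, I'_t|\,dt
\le n\varepsilon. \tag{6}
$$

**Conclusion.** Let $A,B\in X(n)$ with $\delta(A)\ge\delta(B)$, and put $\varepsilon=d_H(A,B)$.

If $\delta(A)\le2\varepsilon$, then (5) with $\mu=0$ shows that $R$ moves each of $A$ and $B$ by at most $(n-1)\varepsilon$. Hence $d_H(R(A),R(B))\le(2n-1)\varepsilon$.

If $\delta(A)>2\varepsilon$, enumerate $B$ as in Case 2 of Section 2, so that $\|a_j-b_j\|\le\varepsilon$ for all $j$ and $|\delta(A)-\delta(B)|\le2\varepsilon$. By (6) and (5), for every $i$,

$$
\|P_i(A,\delta(A))-P_i(B,\delta(B))\|\le n\varepsilon+\frac{n-1}2\cdot2\varepsilon=(2n-1)\varepsilon.
$$

Again $d_H(R(A),R(B))\le(2n-1)\varepsilon$. $\qquad\blacksquare$

Together with the lower bound of [2], Theorem 2 shows that in every nonzero normed space the infimum of the Lipschitz constants of retractions $X(n)\to X(n-1)$ lies between $n-3$ and $2n-1$.
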